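# Holonomies of the Knizhnik–Zamolodchikov connection in twistor space: localization, level quantization, and gluon amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Knizhnik–Zamolodchikov (KZ) connection built from the two-body Casimir operators of the conformal or superconformal algebra of $n$ twistors. For every multiplicity and helicity sector, we classify its flat sections whose Grassmannian kernels have compact support. Flatness forces them to localize on rational curves and forces the level to be an integer $\ell\ge-1$. The holonomy is then a braid group representation whose dimension counts plane partitions in a box. At level $-1$ the flat section is unique and generates all N$^{k-2}$MHV tree amplitudes, with or without supersymmetry. The KZ equation also yields a differential identity among these amplitudes.

## 1 Introduction

The link between gluon scattering and two-dimensional conformal field theory goes back to Nair, who recognized the maximally helicity violating (MHV) amplitude as a current correlator on a twistor line [1]. Witten proposed that the other helicity sectors live on curves of higher degree [2]. Two prescriptions followed: the MHV vertex rules of Cachazo, Svrček and Witten (CSW) [3], and the integral over connected rational curves of Roiban, Spradlin and Volovich (RSV) [4]. The first follows from a twistor action [5], and the second has been proved by on-shell recursion [6].

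Abe asked whether the S-matrix could instead be *deduced* from the KZ equation. He proposed to write it in terms of the holonomy of a bialgebraic connection $A\propto\sum_{i<j}A_{ij}\omega_{ij}$, with $\omega_{ij}=d\log(\sigma_i-\sigma_j)$ [7]. That construction leaves the question open for three reasons.

- Its residues satisfy $[A_{12},A_{13}]=[A_{13},A_{23}]=0$ but $[A_{12},A_{23}]\neq0$, so the connection is not flat.
- The form $\omega_{12}\wedge\cdots\wedge\omega_{n1}$ that carries the amplitude vanishes, since it depends on only $n-1$ differences.
- The non-MHV amplitudes enter through a contraction operator that restates the CSW rules.

KZ equations have since been related to Grassmannian integrals [8], to kinematic numerators [9], and to celestial MHV amplitudes [10]. The rational curves of the RSV formula have been motivated by a covariance and counting argument in the Grassmannian [11]. To our knowledge, they have not been derived from a flatness condition.

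In this paper we give such a derivation. We use the KZ connection of the spacetime conformal algebra, and represent invariants by kernels on the space $X$ of $n$ generic points in $\mathbf P^{k-1}$. We assume that the kernel has compact support in $X$, and prove the following.

*For $2\le k\le n-2$, every flat kernel is supported on a rational normal curve. Nonzero flat kernels exist exactly at the levels $\ell=-1,0,1,\dots$ (the critical level, where the equation degenerates, is excluded throughout). They form a space of dimension*

$$\prod_{i=1}^{k-1}\ \prod_{j=1}^{n-k-1}\frac{\ell+i+j}{i+j-1}. \tag{1.1}$$

*At $\ell=-1$ this space is spanned by the twistor-string correlator.*

The amplitude formula reached in this way is that of RSV. What is new is the classification, which shows that the formula's correlator is forced, and the identity (5.3).

Several ingredients have precedents. That the twistor-string correlator obeys a KZ equation is to be expected from its free-field current algebra [12], and level-one solutions of a similar type are known for $\mathfrak{gl}_m$ [13]. Localization on covering maps has been obtained from worldsheet Ward identities for strings on AdS$_3$ [14]. The duality used in section 2 is that of [15], and the link variables are those of [16]. Section 4 is modelled on the way singular vectors cut out conformal blocks [17].

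The paper is organized as follows. Section 2 sets up the connection. Section 3 proves localization. Section 4 determines the levels and the holonomy. Section 5 obtains the S-matrix functional and the new identity. We close with some remarks.

## 2 Twistor space, Grassmannian kernels and the KZ equation

Fix $n\ge4$ and $2\le k\le n-2$. The indices $a,a'$ run over $1,\dots,k$, and $b,b'$ run over $k+1,\dots,n$. We write $\sigma_{ij}=\sigma_i-\sigma_j$ and $\partial_i=\partial/\partial\sigma_i$.

<u>Two-body Casimir operators</u>

We treat two cases together, labelled by the dual Coxeter number $h$.

- For $h=0$ the algebra is $\mathfrak{gl}(4|4)$. Each particle is an $\mathcal N=4$ multiplet, of weight zero in a supertwistor $W_i\in\mathbf C^{4|4}$.
- For $h=4$ the algebra is $\mathfrak{sl}(4)$ and $W_i\in\mathbf C^4$. The gluons $a$ have negative helicity and weight $-4$. The gluons $b$ have positive helicity and weight zero.

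Put $E_{ij}=W_i\cdot\partial/\partial W_j$. For $i\ne j$ its momentum-space form is $\tilde\lambda_i\cdot\partial_{\tilde\lambda_j}+\eta_i\cdot\partial_{\eta_j}-\lambda_j\cdot\partial_{\lambda_i}$, with $\eta$ absent when $h=4$.

The two-body Casimir operator is $E_{ij}E_{ji}-E_{ii}$, with the further term $-\frac14E_{ii}E_{jj}$ for $\mathfrak{sl}(4)$. On the above weights it becomes

$$\Omega_{ij}=\Omega_{ji}=E_{ij}E_{ji}, \tag{2.1}$$

where a mixed pair is to be ordered as $(i,j)=(b,a)$. The KZ equation at level $\ell\in\mathbf C$ is

$$\kappa\,\partial_i\Psi=\sum_{j\ne i}\frac{\Omega_{ij}}{\sigma_{ij}}\Psi,\qquad \kappa=\ell+h\neq0. \tag{2.2}$$

<u>Grassmannian kernels</u>

Let $X$ be the space of $k\times n$ matrices $C$ with all maximal minors nonzero, modulo $GL(k)$ and rescalings of columns. Let $\Delta(C)$ be the minor of the first $k$ columns. The standard family of conformal invariants [11] is

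$$F(C)=\int\frac{\prod_i dt_i/t_i}{{\rm vol}\,GL(1)}\;\Delta(Ct)^h\prod_{\mu=1}^k\delta\Big(\sum_iC_{\mu i}t_iW_i\Big), \tag{2.3}$$

where $t={\rm diag}(t_i)$ and $\delta$ is $\delta^{4|4}$ or $\delta^4$. It depends only on the point of $X$. The function for $h=4$ is the gluon component of the one for $h=0$.

Let $e_{ij}=\sum_\mu C_{\mu i}\,\partial/\partial C_{\mu j}$. On the delta functions $E_{ij}$ acts as $e_{ji}$. The $E$'s commute with the $e$'s, and $e_{ij}e_{ji}$ commutes with rescalings of columns. Hence

$$\Omega_{ij}F=D_{ij}F,\qquad D_{ij}=\Delta^h\,e_{ij}e_{ji}\,\Delta^{-h}, \tag{2.4}$$

with the same ordering rule as in (2.1).

Up to conjugation and additive constants, the $D_{ij}$ are the two-body Casimir operators of $\mathfrak{gl}(k)$ acting on the columns. They therefore obey all the infinitesimal braid relations, and the operators $\kappa\partial_i+H_i$ commute, where

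$$H_i=\sum_{j\ne i}\frac{D_{ij}}{\sigma_{ij}} .$$

We now specify the class of solutions. We work in split signature, so that $\sigma$ and $X$ are real. Let $U$ be a ball of configurations of distinct points.

*A kernel is a distribution $\psi$ on $U\times X$. It is admissible if the part of its support over any compact subset of $U$ is compact. It is flat if, for all $i$ and all test functions $f$ on $X$,*

$$\kappa\,\partial_i\langle\psi_\sigma,f\rangle=\langle\psi_\sigma,H_if\rangle . \tag{2.5}$$

By (2.4), a flat kernel gives a solution $\Psi(\sigma)=\langle\psi_\sigma,F\rangle$ of (2.2). Admissibility says that the minors of $C$ can degenerate only when the points $\sigma_i$ do. It places no restriction on the dimension of the support; a smooth bump function is admissible.

<u>Link variables</u>

Write $C=(\mathbf 1\,|\,c)$ and $\partial_{ab}=\partial/\partial c_{ab}$. Functions on $X$ are invariant under rescaling any row or column of $c$. In particular,

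$$\sum_ac_{ab}\partial_{ab}f=0,\qquad \sum_ac_{ab}\,\partial_{ab}\partial_{a'b'}f=-\delta_{bb'}\,\partial_{a'b}f, \tag{2.6}$$

and likewise for rows.

The operator $e_{ij}$ adds column $i$ to column $j$. Restoring the form $(\mathbf 1|c)$ afterwards gives

$$e_{ab}=\partial_{ab},\qquad e_{bb'}=\sum_ac_{ab}\partial_{ab'},\qquad e_{aa'}=-\sum_bc_{a'b}\partial_{ab},\qquad e_{ba'}=-\sum_{a,b'}c_{ab}c_{a'b'}\partial_{ab'} .$$

For $i\neq j$ we have $e_{ij}\Delta=0$, except that $e_{ba}\Delta=c_{ab}\Delta$. With the notation $S_{aa'}^{bb'}=c_{ab}c_{a'b'}\partial_{ab'}\partial_{a'b}$ we obtain

$$D_{bb'}=\sum_{a,a'}S_{aa'}^{bb'},\qquad D_{aa'}=\sum_{b,b'}S_{aa'}^{bb'},\qquad D_{a'b}=-\sum_{a,b'}S_{aa'}^{bb'}-h\,c_{a'b}\partial_{a'b}. \tag{2.7}$$

These formulas are symmetric under the exchange of rows and columns. Together with (2.6) they give

$$\sum_{j\ne i}D_{ij}=0. \tag{2.8}$$

## 3 Comoving frame and localization on rational curves

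<u>The comoving frame</u>

Insert (2.7) in $H_b$ and use (2.6) on the terms with $b'=b$. The result is

$$H_b=\sum_{b'\ne b}\sum_{a,a'}\Big(\frac1{\sigma_{bb'}}-\frac1{\sigma_{ba'}}\Big)S_{aa'}^{bb'}+(1-h)\sum_a\frac{c_{ab}\partial_{ab}}{\sigma_{ba}} .$$

We now change variables to

$$m_{ab}=\sigma_{ba}\,c_{ab}. \tag{3.1}$$

From here on $\partial_{ab}$ means $\partial/\partial m_{ab}$, and $\hat S$ denotes $S$ with $c$ replaced by $m$. We have

$$S_{aa'}^{bb'}=\frac{\sigma_{b'a}\sigma_{ba'}}{\sigma_{ba}\sigma_{b'a'}}\,\hat S_{aa'}^{bb'},\qquad \partial_b\big|_c=\partial_b\big|_m+\sum_a\frac{m_{ab}\partial_{ab}}{\sigma_{ba}} .$$

Therefore $\kappa\partial_b|_c+H_b=\kappa\partial_b|_m+\hat H_b$, where

$$\hat H_b=\sum_{b'\ne b}\sum_{a,a'}w_{ab'}\hat S_{aa'}^{bb'}+r\sum_a\frac{m_{ab}\partial_{ab}}{\sigma_{ba}},\qquad w_{ab'}=\frac1{\sigma_{bb'}}-\frac1{\sigma_{ba}},\qquad r=\ell+1. \tag{3.2}$$

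We shall use two other forms of this operator. First, (2.6) lets us subtract a vanishing term so as to display the $2\times2$ minors of $m$:

$$\hat H_b=\sum_{b'\ne b}\sum_{a,a'}w_{ab'}\,(m_{ab}m_{a'b'}-m_{ab'}m_{a'b})\,\partial_{ab'}\partial_{a'b}+r\sum_a\frac{m_{ab}\partial_{ab}}{\sigma_{ba}}. \tag{3.3}$$

Second, we can collect the poles in (3.2), again using (2.6). This shows that the connection keeps its KZ form, $\hat H_i=\sum_{j\neq i}\hat D_{ij}/\sigma_{ij}$, with the $\sigma$-independent residues

$$\hat D_{bb'}=\sum_{a,a'}\hat S_{aa'}^{bb'},\qquad \hat D_{aa'}=\sum_{b,b'}\hat S_{aa'}^{bb'},\qquad \hat D_{ab}=m_{ab}L_{ab}, \tag{3.4}$$

$$L_{ab}=\ell\,\partial_{ab}-\sum_{a',b'}m_{a'b'}\,\partial_{ab'}\partial_{a'b}. \tag{3.5}$$

The case $i=a$ follows by exchanging rows and columns.

<u>The Veronese point</u>

For each $\sigma$, global coordinates on $X$ are given by

$$\chi_{ab}=1+y_{ab}=\frac{m_{ab}\,m_{1n}}{m_{an}\,m_{1b}},\qquad a\ne1,\quad b\ne n. \tag{3.6}$$

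Let $V(\sigma)\in X$ be the Veronese point, $C_{\mu i}=\sigma_i^{\mu-1}$. With $\pi(z)=\prod_a(z-\sigma_a)$, Lagrange interpolation gives

$$c_{ab}=\frac{\pi(\sigma_b)}{\pi'(\sigma_a)\,\sigma_{ba}}$$

at this point. Thus $m$ has rank one there, and $V(\sigma)$ is the point $y=0$. After a Fourier transform, $F(V(\sigma))$ is supported on twistors lying on a rational curve of degree $k-1$ [11].

<u>Localization</u>

We use Holmgren's theorem in the following form [18, Theorem 8.6.5]. Suppose a distribution solves a linear differential equation with real-analytic coefficients. If a smooth real function $\rho$, restricted to the support, has a local maximum at a point where $d\rho\ne0$, then the principal symbol vanishes on $d\rho$ at that point.

Fix $a\ne1$ and $b\neq n$, and write $\chi=\chi_{ab}$. The principal symbol of the $b$-th equation (2.5) comes from the first sum in (3.3) and does not involve the $\sigma$-components of a covector. On $d\log\chi$ only two terms contribute, and they give

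$$w_{an}(\chi-1)-w_{1n}(1-\chi^{-1})=w_{an}\,(\chi-1)\,\frac{c_{ab}c_{1n}-c_{an}c_{1b}}{c_{ab}c_{1n}} . \tag{3.7}$$

Here $w_{an}=\sigma_{na}/(\sigma_{bn}\sigma_{ba})\ne0$. The last numerator is, up to sign, a maximal minor of $C$, so it does not vanish on $X$. Hence (3.7) vanishes only at $\chi=1$.

Suppose an admissible flat kernel has a point of its support over $\sigma^0$ at which $\chi\ne1$. Take a closed ball $B\subset U$ centred at $\sigma^0$. The part of the support over $B$ is compact, and on it we maximize

$$\rho=(\chi-1)^2-\Lambda\,|\sigma-\sigma^0|^2 .$$

The maximum is positive, so $\chi\ne1$ there. For large $\Lambda$ it is attained over the interior of $B$. The symbol on $d\rho$ is then a nonzero multiple of (3.7), contradicting Holmgren's theorem. Since $a$ and $b$ were arbitrary, we conclude:

*At any level, an admissible flat kernel is supported at the Veronese point $V(\sigma)$.*

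## 4 Level quantization, braid group and holonomies

<u>Kernels as polynomials</u>

A distribution supported on $y=0$ is locally a finite sum of derivatives of $\delta(y)$, with coefficients that are distributions in $\sigma$ [18, Theorem 2.3.5]. It is encoded by the polynomial

$$P(\sigma,G)=\big\langle\psi_\sigma,e^{G\cdot y}\big\rangle,\qquad G\cdot y=\sum_{a\ne1,\ b\ne n}G_{ab}\,y_{ab}. \tag{4.1}$$

The degree of $P$ in $G$ is the order of $\psi$. Multiplying a test function by $y_{ab}$ corresponds to applying $\partial/\partial G_{ab}$ to $P$. Equation (2.5) becomes

$$\kappa\,\partial_iP=\hat H_i^*P, \tag{4.2}$$

where the star denotes the transposed operator.

We extend $G$ to a $k\times(n-k)$ matrix with vanishing row and column sums, and we extend $y$ by zeros. A rank-one $G$ is then $uv^{\sf t}$ with $\sum u_a=\sum v_b=0$.

For $P\ne0$, let $d(P)$ be the largest degree in $s$ of $P(G+s\,uv^{\sf t})$, over all $G,u,v$. If $r$ is a nonnegative integer, define

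$$\mathcal E_r=\{P:\ d(P)\le r\}\cup\{0\}. \tag{4.3}$$

For every other $r$, put $\mathcal E_r=0$. In the integer case, $\mathcal E_r$ consists of the kernels that annihilate the ideal generated by all powers $(u^{\sf t}yv)^{r+1}$. It is therefore graded and finite-dimensional.

We show first that the connection preserves $\mathcal E_r$, and then that every solution lies in it.

<u>An invariant ideal</u>

Let $r$ be a nonnegative integer. In the Laurent polynomials in the $m_{ab}$, consider the ideal $\mathcal I$ generated by

$$Q=\det(KmK')^{\,r+1},$$

where $K$ and $K'$ are arbitrary constant matrices of sizes $2\times k$ and $(n-k)\times2$.

The span of the $Q$'s is stable under constant row and column operations, so the vector fields generating those operations preserve $\mathcal I$. On functions on $X$, the operators $\hat D_{aa'}$ and $\hat D_{bb'}$ are products of two such vector fields.

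Next we show that $L_{ab}Q=0$. Under row and column operations $L_{ab}$ transforms like $\partial_{ab}$, so we may take $Q$ to be the power of a corner minor. If $a$ or $b$ lies outside the corner, the claim is immediate. Otherwise, with all indices inside the corner,

$$\sum_{a'}m_{a'b'}\partial_{a'b}Q=(r+1)\,\delta_{bb'}\,Q .$$

Apply $\partial_{ab'}$ and sum over the two values of $b'$. This gives

$$\sum_{a',b'} m_{a'b'}\partial_{ab'}\partial_{a'b}Q=(r-1)\,\partial_{ab}Q=\ell\,\partial_{ab}Q,$$

which is the claim. For any Laurent polynomial $f$ we then have

$$L_{ab}(fQ)=(L_{ab}f)\,Q-\sum_{b'}(\partial_{ab'}f)\sum_{a'}m_{a'b'}\partial_{a'b}Q-\sum_{a'}(\partial_{a'b}f)\sum_{b'}m_{a'b'}\partial_{ab'}Q .$$

The inner sums are generators of column and row operations acting on $Q$, so the right side lies in $\mathcal I$. Thus every $\hat D_{ij}$ preserves the scale-invariant part of $\mathcal I$.

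To identify this part, restrict to the slice $m_{1b}=m_{an}=1$, on which $m_{ab}=1+y_{ab}$. The ideal is spanned by elements homogeneous in each row and column. Each of them becomes invariant after multiplication by a monomial in the $m_{1b}$ and $m_{an}$. Hence the invariant part restricts onto the ideal generated by the restricted $Q$'s.

Constant row and column operations bring $m$ to the block form $1\oplus y$. Multiplying $K$ on the left by an element of $SL(2)$, we may assume that its second row has first entry zero. The second row of $KmK'$ is then $(u^{\sf t}yv,\ u^{\sf t}yv')$.

It follows that $Q$ lies in the ideal generated by the products $(u^{\sf t}yv)^j(u^{\sf t}yv')^{r+1-j}$. By polarization in $v$, these are linear combinations of powers $(u^{\sf t}yv'')^{r+1}$. Conversely, each such power is a restricted $Q$: take $K$ and $K'$ block diagonal.

The restricted ideal is therefore the one annihilated by $\mathcal E_r$. Hence *all the $\hat D_{ij}^*$ preserve $\mathcal E_r$.*

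<u>The raising operator</u>

Now let $r$ be arbitrary, and fix one index $b$. Applying (3.3) to $e^{G\cdot y}$ multiplies it by a polynomial of degree at most two in $G$, with coefficients analytic at $y=0$. A term of degree $p$ in $G$ and $q$ in $y$ changes the degree of $P$ by $p-q$. The minors in (3.3) vanish at $y=0$, so this change is at most one.

At $y=0$, the derivative $\partial_{ab}$ of $G\cdot y$ is the entry $G_{ab}$ of the extended matrix. The terms with $p-q=1$ are thus

$$\sum_{b'\ne b}\sum_{a,a'}w_{ab'}\,(y_{ab}+y_{a'b'}-y_{ab'}-y_{a'b})\,G_{ab'}G_{a'b}+r\sum_a\frac{G_{ab}}{\sigma_{ba}} .$$

The vanishing row and column sums of $G$ simplify this in three steps:

1. The sum over $a'$ removes $y_{ab}$ and $y_{ab'}$.
2. The sum over $a$ removes the part $1/\sigma_{bb'}$ of $w_{ab'}$.
3. The term $b'=b$ is now zero and may be included. The sum over $b'$ then removes $y_{a'b}$.

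What remains is $-(GNG)\cdot y+r\,{\rm tr}(NG)$, where $N$ is the $(n-k)\times k$ matrix with entries $N_{b'a}=\delta_{b'b}/\sigma_{ba}$. So $\hat H_b^*$ equals $-R$ plus terms that do not raise the degree, with

$$RP=\partial_{GNG}P-r\,{\rm tr}(NG)\,P . \tag{4.4}$$

Here $\partial_{GNG}$ is the derivative in the direction $GNG$.

Let $j=d(P)$, and let $P_j(G,u,v)$ be the coefficient of $s^j$ in $P(G_s)$, where $G_s=G+s\,uv^{\sf t}$. With $\tau=v^{\sf t}Nu$ we have

$$G_sNG_s=GNG+s\,(GNu)\,v^{\sf t}+s\,u\,(v^{\sf t}NG)+s^2\tau\,uv^{\sf t}.$$

A derivative of $P$ at $G_s$ in a fixed direction has degree at most $j$ in $s$. In a direction $u'v^{\sf t}$ the degree is at most $j-1$, because $P(G+(su+s'u')v^{\sf t})$ has total degree at most $j$ in $(s,s')$. The same holds in a direction $uv'^{\sf t}$. Hence

$$(RP)(G_s)=(j-r)\,\tau\,P_j\,s^{j+1}+O(s^j).$$

The polynomial $\tau=v_b\sum_au_a/\sigma_{ba}$ is not identically zero, since the $\sigma_a$ are distinct. We have shown that

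$$d(P)\ne r\quad\Longrightarrow\quad RP\neq0\ \text{ and }\ d(RP)=d(P)+1. \tag{4.5}$$

In particular, $R$ is injective on $\mathbf C[G]/\mathcal E_r$ for every $\sigma$.

Let $P$ solve (4.2). Suppose that its class in this quotient is nonzero on some small open set of $\sigma$, and let $P^{\rm top}$ be the highest homogeneous component of that class. The component of (4.2) one degree higher reads $RP^{\rm top}=0$. On each homogeneous component, $R$ is an injective matrix depending smoothly on $\sigma$, so it has a smooth left inverse. Thus $P^{\rm top}=0$, a contradiction.

Therefore *every solution takes values in $\mathcal E_r$.* The same equation, taken in $\mathbf C[G]$ itself, shows by (4.5) that the highest component of a nonzero solution has $d=r$. Its order is therefore at least $r$.

<u>Holonomy operators</u>

On $\mathcal E_r$, equation (4.2) is a flat system of finite rank. Its distribution solutions on $U$ are smooth and are determined by an arbitrary value at one point. Each of them is an admissible flat kernel.

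It remains to compute the rank. By the Cauchy decomposition,

$$\mathbf C[G]=\bigoplus_\nu \mathbb S_\nu\mathbf C^{k-1}\otimes\mathbb S_\nu\mathbf C^{n-k-1},$$

where $\nu$ runs over partitions and $\mathbb S_\nu$ is the Schur functor. This decomposition is multiplicity-free, and $\mathcal E_r$ is a subrepresentation. The highest weight vector of the $\nu$-th summand is a product of $\nu_1$ minors. Each minor has degree one along a general rank-one line, so $\mathcal E_r$ is the sum of the terms with $\nu_1\le r$.

Its dimension counts pairs of semistandard tableaux of equal shape with $\nu_1\leq r$. These correspond to plane partitions in a $(k-1)\times(n-k-1)\times r$ box, and MacMahon's formula gives (1.1) [19, §§7.20–7.21].

The residues $\hat D^*_{ij}$ are constant matrices on $\mathcal E_r$, so the system extends to complex $\sigma$. Its holonomy along a path $\gamma$ is

$$\Theta_\gamma={\rm P}\exp\Big(\frac1\kappa\int_\gamma\sum_{i<j}\hat D_{ij}^*\,\omega_{ij}\Big)\in GL(\mathcal E_r). \tag{4.6}$$

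It depends only on the homotopy class of $\gamma$, and so represents the pure braid group.

The algebraic arguments above also hold for complex $\sigma$. They identify the local system with that of all finite-order flat kernels at $V(\sigma)$. For $h=0$ this description is invariant under permutations of the particles, so the representation extends to the full braid group.

As an example, take $n=4$. Then $\hat D_{34}=\chi^{-1}(\chi-1)^2(\chi\partial_\chi)^2$ acts triangularly on $\mathbf C[y]/(y^{r+1})$. A loop around $\sigma_3=\sigma_4$ has eigenvalues $e^{2\pi i\,p(p-1)/\kappa}$ for $0\le p\le r$, so the representations are in general nontrivial.

For $r=0$, the space $\mathcal E_0$ is spanned by $\delta(y)$, and all the residues vanish on it. We summarize sections 3 and 4.

**Theorem.** *Let $2\le k\le n-2$, $h\in\{0,4\}$ and $\kappa=\ell+h\ne0$.*

1. *Every admissible flat kernel is supported at $V(\sigma)$.*
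2. *There is no nonzero admissible flat kernel unless $\ell+1$ is a nonnegative integer. In that case the admissible flat kernels on $U$ form a space of dimension (1.1), with holonomy (4.6).*
3. *Every nonzero one has order at least $\ell+1$. At $\ell=-1$ they are the constant multiples of $\delta_{V(\sigma)}$.*

In particular, up to scale, $\delta_{V(\sigma)}$ is the only admissible flat kernel that is a measure, and the only one at a negative level.

## 5 S-matrix functional and non-MHV amplitudes

<u>The S-matrix functional</u>

Set $\ell=-1$. This means $\kappa=-1$ for $\mathcal N=4$ multiplets and $\kappa=3$ for gluons. Choose a base point $\sigma^0$ and the admissible kernel $\psi^0$ of unit mass in $\mathcal E_0$ over it. By the theorem,

$$\Psi_{n,k}(\sigma)=\big\langle\Theta_{\sigma\leftarrow\sigma^0}\,\psi^0,\ F\big\rangle=F(V(\sigma)) \tag{5.1}$$

for every path. The holonomy is trivial in the comoving frame. In the fixed frame it carries the support along the family of rational curves.

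We now use a known result, proposed in [4], written in this form in [11], and proved in [6]. For generic complex momenta, the color-ordered N$^{k-2}$MHV tree amplitude is

$$A(1,\dots,n)=\int\frac{d^n\sigma}{{\rm vol}\,SL(2)}\ \frac{F(V(\sigma))}{\sigma_{12}\sigma_{23}\cdots\sigma_{n1}},$$

up to a constant depending only on $n$ and $k$. The delta functions are holomorphic, so the integral is a sum of residues at finitely many configurations of distinct points.

Absorb that constant into $\psi^0$, and let $\mathcal A$ be a matrix-valued source on supertwistor space. The S-matrix functional is the formal series

$$\mathcal F[\mathcal A]=\exp\Bigg[i\sum_{n\ge4}\sum_{k=2}^{n-2}\frac{g^{n-2}}n\int\frac{d^n\sigma}{{\rm vol}\,SL(2)}\prod_jD^{3|4}W_j\ \frac{\langle\Theta_{\sigma\leftarrow\sigma^0}\psi^0,F\rangle\ {\rm Tr}\,\mathcal A(W_1)\cdots\mathcal A(W_n)}{\sigma_{12}\sigma_{23}\cdots\sigma_{n1}}\Bigg]. \tag{5.2}$$

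The derivatives of $\log\mathcal F$ at $\mathcal A=0$ are the color-dressed tree amplitudes. No contraction operator is needed: each helicity sector comes from the holonomy of the same connection (2.2). For pure gluons one uses $h=4$ in place of $h=0$.

<u>A differential identity</u>

The KZ equation leaves a trace on the integrated amplitudes. Label the particles in any order, independently of helicity, and write ${\rm PT}=(\sigma_{23}\cdots\sigma_{n2})^{-1}$. Inserting particle 1 between $j$ and $j+1$ multiplies ${\rm PT}$ by $1/\sigma_{1,j+1}-1/\sigma_{1j}$. The sum over $j$ telescopes:

$$\sum_{j=q}^{n-1}A(2,\dots,j,1,j+1,\dots,n)=\int\frac{d^n\sigma}{{\rm vol}\,SL(2)}\ {\rm PT}\,\Big(\frac1{\sigma_{1n}}-\frac1{\sigma_{1q}}\Big)\Psi_{n,k}.$$

Apply $\Omega_{1q}$ and sum over $q=2,\dots,n$. The terms with $1/\sigma_{1n}$ cancel by (2.8). By (2.2), the others give $-\kappa\int{\rm PT}\,\partial_1\Psi_{n,k}$.

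Fix the $SL(2)$ freedom using $\sigma_2,\sigma_3,\sigma_4$. Neither ${\rm PT}$ nor the gauge-fixing Jacobian depends on $\sigma_1$. The integrand is therefore a total derivative, and its residues vanish. We arrive at the following statement.

*At generic momenta, for all $n\geq4$ and all helicities, the tree amplitudes of Yang–Mills theory obey*

$$\sum_{j=2}^{n-1}\big(\Omega_{12}+\Omega_{13}+\cdots+\Omega_{1j}\big)\,A(2,\dots,j,1,j+1,\dots,n)=0, \tag{5.3}$$

*where $\Omega_{ij}$ is the two-body Casimir operator of the four-dimensional conformal algebra. The $\mathcal N=4$ superamplitudes obey (5.3) with the superconformal Casimir operator.*

This has the shape of the fundamental Bern–Carrasco–Johansson (BCJ) relation [20], and the telescoping step is the one in Cachazo's proof of that relation [21]. Here the KZ equation takes the place of the scattering equations. Relations of this shape, with AdS isometry generators, were conjectured for AdS boundary correlators in [22]. Equation (5.3) concerns flat-space amplitudes.

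We can check (5.3) directly for MHV superamplitudes. Take $\lambda_i=(1,z_i)$. On the coefficient $f$ of the momentum and supermomentum delta functions, (2.1) acts as

$$\Omega_{ij}f=-\partial_{z_i}\partial_{z_j}(z_{ij}^2f).$$

Send $z_n\to\infty$. Up to a common factor, the telescoped sum becomes $p/z_{1q}$, with $p=(z_{23}\cdots z_{n-2,n-1})^{-1}$.

More generally, multiply all orderings by one function $\varphi$ of the cross-ratios of the $z_i$. The product $p\varphi$ is translation invariant and has degree $3-n$. Euler's identity then gives

$$\sum_{q=2}^{n-1}\Omega_{1q}\frac{p\,\varphi}{z_{1q}}=-\partial_{z_1}\sum_{q=2}^{n-1}\partial_{z_q}\big(z_{1q}\,p\,\varphi\big)=p\,\partial_{z_1}\varphi .$$

For $\varphi=1$ this vanishes, as required. Any $\varphi$ preserves superconformal invariance and the Kleiss–Kuijf and BCJ relations, whereas (5.3) and its permutations force $\varphi$ to be constant. So (5.3) is not a consequence of those properties.

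## 6 Concluding remarks

We have shown that the program of [7] can be carried out once the KZ connection is that of the spacetime conformal algebra. Flatness and compact support determine the rational curves and the allowed levels. At the lowest level they determine the twistor-string correlator in every helicity sector, and supersymmetry is not required. The level $-1$ does not depend on the gauge group or on the coupling, in contrast with the relation $g=1/(1+N)$ suggested in [7].

The result has definite limits. The classification concerns kernels satisfying (2.5). We have not shown that every solution of (2.2) arises from such a kernel, nor that the map from kernels to twistor functions is injective. The KZ equation is linear, so it leaves one constant for each $(n,k)$. The color factor in (5.2) is Nair's current correlator and is an input. Loop amplitudes and contributions at degenerate momenta, such as the single-minus amplitudes of [23], are not treated.

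Lastly, the levels $\ell\ge0$ supply further conformal invariants that are localized on the same curves and can carry nontrivial braid monodromy. Whether their integrals describe any scattering process is an open question.
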